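\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pay}{\mathcal P}
\newcommand{\m}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\FR}{\mathrm{FR}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1 (#2):}}

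\begin{document}

\title[Brascamp--Lieb inequalities under Hessian constraints]{Brascamp--Lieb Inequalities under General Hessian Constraints via Stochastic Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the forward, reverse and forward-reverse Brascamp--Lieb inequalities are saturated by Gaussians when, for each input $f$, the Hessian of $-\log f$ is confined to the intersection of a convex set closed downwards and a geodesically convex set closed upwards. For general data, earlier results concern intervals of matrices. The new cases include upper bounds on the Laplacian and lower bounds on the Hessian determinant. The two notions of convexity cannot be interchanged: in dimension at least three, an upper bound on the $r$-th power mean of the eigenvalues gives Gaussian saturation exactly when $r\ge1$, and a lower bound exactly when $r\le0$. We also describe the optimizers of geometric data under upper constraints, and we answer a question of Bez, Nakamura and Tsuji on forward hypercontractivity.
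\end{abstract}
\maketitle

\section{Introduction}

The inequalities of H\"older, Young, Loomis--Whitney and Nelson all bound the integral of a product of functions composed with linear maps. The Brascamp--Lieb theory treats such bounds together, and its central result reduces the best constant to an optimization over matrices. Throughout, Lebesgue measure on a Euclidean space of dimension $n$ is divided by $(2\pi)^{n/2}$, so that
\[
g_A(x)=e^{-\langle Ax,x\rangle/2}\qquad\text{satisfies}\qquad \int g_A=(\det A)^{-1/2}.
\]

\begin{theorem}[Lieb \cite{Lieb}]
Let $C_j:H\to H_j$ be linear surjections between Euclidean spaces, let $p_j>0$ for $1\le j\le m$, and let $Q\ge0$ on $H$. The supremum of
\begin{equation}\label{eq:J}
J(f)=\frac{\int_H g_Q(x)\prod_j f_j(C_jx)^{p_j}\,dx}{\prod_j\big(\int_{H_j}f_j\big)^{p_j}}
\end{equation}
over non-negative functions with $0<\int f_j<\infty$ equals its supremum over the Gaussians $f_j=g_{B_j}$, $B_j>0$.
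\end{theorem}

Several proofs are available. Barthe \cite{Barthe} used optimal transport and found the reverse inequality along the way. Heat flow was used in \cite{CLL,BCCT}, and it led to Valdimarsson's classification of the optimizers \cite{V2}. A third route goes through stochastic control. It was opened by Borell \cite{Borell} and Lehec \cite{Le1,Le2}, and Courtade and Liu \cite{CL} carried it over to the forward-reverse inequality of \cite{LCCV}, which contains the other two.

One may ask for which smaller classes of inputs $f=e^{-V}$ the best constant is still given by the Gaussians of the class. Convolutions with a fixed Gaussian were considered in \cite{BCCT,V1,BN}. Ammari \cite[Theorem 2.3]{Am}, whose paper is our starting point, used an anisotropic Caffarelli theorem to treat the forward and reverse inequalities under one or both of the conditions
\begin{equation}\label{eq:interval}
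G^-\le\nabla^2V,\qquad \nabla^2V\le G^+ .
\end{equation}
Under the same conditions, Nakamura and Tsuji \cite{NT} and Milman, Nakamura and Tsuji \cite{MNT} obtained inverse and forward-reverse inequalities for kernels of any signature, assuming log-concavity and centering. The sequels \cite{Am2,AF} to \cite{Am} are concerned with quantitative stability.

The conditions \eqref{eq:interval} control $V$ in every direction. Under weaker conditions we know of sharp results only for particular inequalities. Graczyk, Kemp and Loeb \cite{GKL} proved strong hypercontractivity for log-subharmonic functions, and Bez, Nakamura and Tsuji \cite{BNT} improved Nelson's inequality when $\Delta V$ is bounded above. For lower bounds, \cite{BNT} needs a matrix inequality and asks whether a bound on $\Delta V$ would do. Estimates for Brenier maps under trace bounds and other convex bounds on the Hessian can be found in \cite{DS,Bidoia}.

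Our main result, Theorem \ref{thm:main}, proves Gaussian saturation for the forward-reverse inequality when \eqref{eq:interval} is replaced by
\[
\nabla^2V\in\K^+\cap\K^- .
\]
Here $\K^+$ is any closed convex set of symmetric matrices that is closed downwards, and $\K^-$ is any closed, geodesically convex subset of the positive definite cone that is closed upwards. Either condition may be absent. No centering or smoothness is assumed, and inputs with no lower constraint need not be log-concave. The forward and reverse inequalities follow for all data (Corollary \ref{cor:FR}), and \cite[Theorem 2.3]{Am} is the case of intervals. As an illustration, for data of tensor type such as those of Young and Nelson, the constant that is valid under $\alpha I\le\nabla^2V\le\beta I$ remains valid for convex $V$ with
\[
\det\nabla^2V\ge\alpha^n,\qquad \Delta V\le n\beta .
\]
The different treatment of the two sides is necessary: Theorem \ref{thm:sharp} determines exactly which power means of the eigenvalues of $\nabla^2V$ may be bounded from above, and which from below. Theorem \ref{thm:equality} extends the description of optimizers of geometric data in \cite[Section 4]{Am} to all upper constraints and to non-zero kernels. Theorem \ref{thm:hyper} shows that, for forward hypercontractivity, the question of \cite{BNT} has a negative answer, while a lower bound on $\det\nabla^2V$ does suffice.

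The proof does not require the constraints to be preserved by a flow or inherited by a transport map. In the stochastic representation of $\log\int e^{-V}$ we give the noise an arbitrary covariance $G$ and leave the cost of the drift unchanged. This defines a quantity $\Lambda_V(G)$. The coupling of \cite{Le2,CL} then reduces the theorem to two monotonicity properties of $G\mapsto\Lambda_V(G)$, each involving a single function. The main new ingredient is the second one, Theorem \ref{thm:key}: if $\Tr(N\log\nabla^2V)\ge0$, then $\Lambda_V(G+N)\le\Lambda_V(G)$.

We do not treat indefinite kernels, so our theorem and that of \cite{MNT} do not contain one another. We also leave open the equality cases under general lower constraints.

Section \ref{sec:proof} contains the statement and proof of the inequalities. Section \ref{sec:structure} characterizes the Gaussian maximizers and shows that the assumptions are sharp. Optimizers are studied in Section \ref{sec:opt} and applications in Section \ref{sec:app}. The monotonicity theorem is proved in the appendix.

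\section{Proof of the Constrained Brascamp--Lieb Inequalities}\label{sec:proof}

An \emph{input} on a Euclidean space $E$ is a Borel function $f=e^{-V}:E\to[0,\infty)$ with $0<\int f<\infty$. We write $\Sym(E)$ for the self-adjoint maps of $E$ and $\Sym_+(E)$ for the positive definite ones. The geodesic joining $A,B\in\Sym_+(E)$ is
\[
A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\qquad 0\le t\le1 .
\]

\begin{definition}\label{def:constraint}
A \emph{constraint} on $E$ is a pair of sets $\K^+,\K^-$ whose intersection $\K$ is non-empty, such that:
\begin{itemize}
\item the \emph{upper constraint} $\K^+\subset\Sym(E)$ is closed and convex, and $A\le B\in\K^+$ implies $A\in\K^+$;
\item the \emph{lower constraint} $\K^-\subset\Sym_+(E)$ is relatively closed and stable under every $\#_t$, and $A\ge B\in\K^-$ implies $A\in\K^-$.
\end{itemize}
We denote the pair by $\K$ as well. The choices $\K^+=\Sym(E)$ and $\K^-=\Sym_+(E)$ are called \emph{trivial} and impose nothing on inputs. An input $e^{-V}$ \emph{obeys} $\K$ if the following hold.
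\begin{itemize}
\item[(i)] If $\K^+$ is non-trivial, then $V\in L^1_{\rm loc}$ and $\int V\,\nabla^2\rho\in\K^+$ for every probability density $\rho\in C_c^\infty$.
\item[(ii)] If $\K^-$ is non-trivial, then $V$ is convex and its Alexandrov Hessian lies in $\K^-$ a.e.\ on $\{V<\infty\}$.
\end{itemize}
\end{definition}

For smooth $V$, condition (i) says that $\nabla^2V\in\K^+$ everywhere. Since $A\#_tB\le(1-t)A+tB$, the set $\K^-$ is also convex and $\K$ is also geodesically convex. Congruences $B\mapsto D^*BD$ map constraints to constraints, so we may change variables linearly.

\begin{example}\label{ex}
For $B\in\Sym_+(\R^n)$ put $\m_r(B)=(\frac1n\Tr B^r)^{1/r}$ if $r\ne0$, and $\m_0(B)=(\det B)^{1/n}$.

Upper constraints include $\{B\le G\}$, the half-spaces $\{\Tr(PB)\le c\}$ with $P\ge0$, and $\{\Tr B_+^r\le c\}$ with $r\ge1$, where $B_+$ is the positive part. Inputs obeying them may vanish. For instance, if $F$ is entire on $\mathbb C^n$, an input $|F|g_I$ obeys $\{\Tr B\le 2n\}$.

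Lower constraints include $\{B\ge G\}$ with $G>0$, and $\{\m_r(B)\ge c\}$ with $r\le0$. Indeed, applying $\|A\#_tB\|\le\|A\|^{1-t}\|B\|^t$ to exterior powers shows that $\log\lambda(A\#_tB)$ is majorized by $(1-t)\log\lambda(A)+t\log\lambda(B)$, where $\lambda$ denotes the ordered eigenvalues. Hence $\Tr B^r$ is convex along geodesics, while $\log\det B$ is affine.
\end{example}

Let $H=E_1\oplus\dots\oplus E_l$, let $C_j:H\to H_j$ be linear surjections, let $c_i,p_j>0$, and let $Q\ge0$ on $H$. Fix constraints $\LL_i$ on $E_i$ and $\K_j$ on $H_j$. For $A=(A_i)$ and $B=(B_j)$ set
\[
S(A,B)=\bigoplus_i c_iA_i-Q-\sum_jp_jC_j^*B_jC_j .
\]

\begin{theorem}\label{thm:main}
Assume that $S(A^0,B^0)>0$ for some $A_i^0\in\LL_i$ and $B^0_j\in\K_j$. Let $h_i$ and $f_j$ be inputs obeying $\LL_i$ and $\K_j$, such that
\begin{equation}\label{eq:hyp}
\prod_ih_i(x_i)^{c_i}\le g_Q(x)\prod_jf_j(C_jx)^{p_j}\qquad\text{for a.e. }x\in H .
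\end{equation}
Then
\[
\prod_i\Big(\int h_i\Big)^{c_i}\le\FR\,\prod_j\Big(\int f_j\Big)^{p_j},
\]
where
\[
\FR=\sup\Big\{\frac{\prod_j(\det B_j)^{p_j/2}}{\prod_i(\det A_i)^{c_i/2}}:\ A_i\in\LL_i,\ B_j\in\K_j,\ S(A,B)\ge0\Big\}.
\]
\end{theorem}

The constant is optimal, because $g_{A_i}$ and $g_{B_j}$ satisfy \eqref{eq:hyp} exactly when $S(A,B)\ge0$. For the forward and reverse inequalities the assumption on $(A^0,B^0)$ is automatic. With $J$ as in \eqref{eq:J}, write
\[
M(B)=Q+\sum_jp_jC_j^*B_jC_j,\qquad J(B)=J\big((g_{B_j})_j\big)=\Big(\frac{\prod_j(\det B_j)^{p_j}}{\det M(B)}\Big)^{1/2}.
\]

\begin{corollary}\label{cor:FR}
If each input $f_j$ obeys $\K_j$, then
\begin{equation}\label{eq:forward}
J(f)\le\BL:=\sup_{B_j\in\K_j}J(B).
\end{equation}
If moreover $h$ is measurable and $h\big(Q^{1/2}z+\sum_jp_jC_j^*y_j\big)\ge g_I(z)\prod_jf_j(y_j)^{p_j}$ for all $z\in H$ and $y_j\in H_j$, with $h\ge0$, then
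\begin{equation}\label{eq:reverse}
\int_Hh\ \ge\ \inf_{B_j\in\K_j}J(B_1^{-1},\dots,B_m^{-1})^{-1}\ \prod_j\Big(\int f_j\Big)^{p_j}.
\end{equation}
Both constants are optimal.
\end{corollary}

\begin{proof}
We may assume $M(B)>0$, since otherwise both claims are trivial. For \eqref{eq:forward}, take $l=1$, $c_1=1$ and $\LL_1$ trivial, and let $h_1$ run through integrable truncations of the integrand in \eqref{eq:J}. A large $A^0_1$ gives $S>0$, and $S\ge0$ means $A_1\ge M(B)$.

For \eqref{eq:reverse}, put on the left of \eqref{eq:hyp} the $f_j$, with exponents $p_j$, and $g_I$, with exponent $1$ and constraint $\{A\le I\}\cap\{A\ge I\}$. On the right take zero kernel and the single unconstrained function $h$, composed with the surjection $C(z,y)=Q^{1/2}z+\sum p_jC_j^*y_j$. If $D>0$ is the matrix attached to $h$, then $S=I\oplus\bigoplus p_jB_j-C^*DC$. This is positive definite for small $D$, and it is positive semi-definite exactly when $D^{-1}\ge Q+\sum p_jC_j^*B_j^{-1}C_j$.
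\end{proof}

\begin{remark}
For constraints of the form \eqref{eq:interval}, Corollary \ref{cor:FR} becomes \cite[Theorem 2.3]{Am} after the dilation $x\mapsto\sqrt{2\pi}\,x$.
\end{remark}

\subsection{A control problem with variable covariance}

We work on the canonical space of an infinite sequence $W^1,W^2,\dots$ of independent real Brownian motions on $[0,1]$, with its natural filtration. A \emph{noise} of covariance $G$ in $E$ is a finite sum $Z_t=\sum_k s_kW^k_t$ with $s_k\in E$ and $\sum_k s_k\otimes s_k=G$. A \emph{control} is a progressively measurable $E$-valued process $u$ with $\|u\|^2=\E\int_0^1|u_t|^2dt<\infty$. Its \emph{endpoint} is $X=Z_1+\int_0^1u_t\,dt$. For an input $e^{-V}$ and $G>0$ define
\[
\Pay_V(Z,u)=\E\big[\tfrac12|X|^2-V(X)\big]-\tfrac12\|u\|^2,\qquad \Lambda_V(G)=\sup_u\Pay_V(Z,u).
\]
Two noises of the same covariance differ by an orthogonal transformation of finitely many $W^k$. This preserves the filtration, so $\Lambda_V(G)$ does not depend on the choice of $Z$. Multiplying $Z$ and $u$ by $\sqrt s$ gives
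\begin{equation}\label{eq:scale}
\Lambda_V(sG)=s\,\Lambda_{V(\sqrt s\,\cdot)/s}(G).
\end{equation}

We use two facts due to F\"ollmer; see \cite{Le1}. First, the relative entropy of the endpoint satisfies
\begin{equation}\label{eq:Follmer}
\Ent\big(X\,|\,\mathcal N(0,G)\big)\le\tfrac12\|G^{-1/2}u\|^2 .
\end{equation}
Second, every probability measure with bounded, compactly supported density is the law of an endpoint for which equality holds in \eqref{eq:Follmer}. (F\"ollmer's drift is then Lipschitz in space on each interval $[0,1-\eps]$, so this control exists on our probability space.) By \eqref{eq:Follmer}, $X$ has a density. Since $e^{V^-}\le1+e^{-V}$, the Gibbs variational principle also gives $\E V^-(X)<\infty$. Thus $\Pay_V$ is well defined in $[-\infty,\infty)$ and is unaffected by changes of $V$ on null sets.

\begin{lemma}\label{lem:basic}
Let $f=e^{-V}$ be an input on a space of dimension $n$.
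\begin{itemize}
\item[(a)] If $G\ge I$, then $\Lambda_V(G)\le\log\int f(x)\,e^{\langle(I-G^{-1})x,x\rangle/2}\,dx$.
\item[(b)] For $s\ge1$, $\Lambda_V(sI)=s\log\int f^{1/s}-\frac{ns}2\log s\in(-\infty,\infty]$. This is lower semi-continuous in $s$.
\item[(c)] If $P\ge0$, $V\in L^1_{\rm loc}$ and $\Tr(P\nabla^2V)\le\Tr P$ in the sense of distributions, then $\Lambda_V(G)\le\Lambda_V(G+P)$ for every $G>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi=\frac12|\cdot|^2-V$. If $G\ge I$, then \eqref{eq:Follmer} and the Gibbs principle bound $\Pay_V$ by $\log\E e^{\psi(Z_1)}$, which gives (a). For $G=I$, let $K$ be a bounded set of positive measure on which $V$ is bounded. F\"ollmer's control for the density proportional to $f\mathbf 1_K$ has payoff $\log\int_Kf$. Hence $\Lambda_V(I)=\log\int f$, and this lower bound does not use integrability of $f$. Now (b) follows from \eqref{eq:scale} and Fatou's lemma.

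In (c), every mollification of $\psi$ is subharmonic as a function of $z$ when evaluated at $x+P^{1/2}z$. Let $\omega$ be uniform on the unit sphere. Passing to the limit in $L^1_{\rm loc}$, we get for each $r>0$
\begin{equation}\label{eq:submean}
\psi(x)\le\E\,\psi(x+rP^{1/2}\omega)\qquad\text{for a.e. }x .
\end{equation}
Given $(Z,u)$, relabel the Brownian motions so that neither depends on $W^1,\dots,W^n$. Use these $n$ motions to build a noise $Z'$ of covariance $P$. The endpoint $X$ has a density and is independent of $Z'$, so \eqref{eq:submean} and polar coordinates give $\E\psi(X)\le\E\psi(X+Z_1')$. That is, $\Pay_V(Z,u)\le\Pay_V(Z+Z',u)$.
\end{proof}

The counterpart of (c) for lower constraints is Theorem \ref{thm:key}. It states that if $V$ is uniformly convex, $N>0$ and $\Tr(N\log\nabla^2V)\ge a$ a.e.\ on $\{V<\infty\}$, then $\Lambda_V(G+N)\le\Lambda_V(G)-a/2$ for every $G>0$.

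\subsection{Proof of Theorem \ref{thm:main}}

We may assume $\FR<\infty$. Write $h_i=e^{-U_i}$ and $f_j=e^{-V_j}$.

\step{1}{Reduction to a positive definite kernel}
For $t\in(0,1)$, replace $h_i$ by $h_i^{1-t}g_{A_i^0}^t$ and $f_j$ by $f_j^{1-t}g_{B_j^0}^t$. By convexity the constraints are still obeyed, and \eqref{eq:hyp} holds with kernel $Q+tS(A^0,B^0)>0$. For this kernel the Gaussian constant is no larger, and $(A^0,B^0)$ is still strictly feasible. The original claim is recovered as $t\to0$, by Fatou's lemma on the left and H\"older's inequality on the right. We may therefore assume that:
\begin{itemize}
\item $Q>0$;
\item every potential with a non-trivial lower constraint is uniformly convex;
\item $\int f_je^{\tau|y|^2}<\infty$ for some $\tau>0$ (again by H\"older's inequality).
\end{itemize}

\step{2}{An almost optimal Gaussian}
Fix $\eps>0$ and put
\[
\ell(A)=\sum_ic_i\log\det A_i,\qquad F_\eps(A,B)=\sum_jp_j\log\det B_j-(1+\eps)\ell(A).
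\]
For $\theta\ge0$, let $\mathcal F_\theta$ be the set of $(A,B)$ such that
\[
A_i\in(\LL_i^++\theta I)\cap\LL_i^-,\qquad B_j\in(\K_j^++\theta I)\cap\K_j^-,\qquad S(A,B)\ge0 .
\]
Since $Q>0$, the $A_i$ are bounded below on $\mathcal F_\theta$ by a fixed positive multiple of $I$. In particular $\ell\ge\ell_0$, with $\ell_0$ independent of $\eps$ and $\theta$. Consider
\[
K_\theta=\{(A,B)\in\mathcal F_\theta:\ \ell(A)\le R,\ F_\eps(A,B)\ge F_\eps(A^0,B^0)\}.
\]
On this set, $\ell\le R$ bounds the $A_i$ from above. Then $S\ge0$ and the surjectivity of $C_j$ bound the $B_j$ from above, and the last condition bounds $\det B_j$ from below. So $K_\theta$ is compact, and it decreases to $K_0$ as $\theta\downarrow0$.

On $\mathcal F_0$ we have $F_\eps\le2\log\FR-\eps\ell$. We can thus choose $R>\ell(A^0)$ so large that $\ell<R$ on $K_0$. By compactness, for a small $\theta>0$ we have $\ell<R$ on $K_\theta$ and $\max_{K_\theta}F_\eps\le\max_{K_0}F_\eps+\eps$. A maximizer $(\bar A,\bar B)$ of $F_\eps$ on $K_\theta$ is then a local maximizer on $\mathcal F_\theta$, and
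\begin{equation}\label{eq:almost}
F_\eps(\bar A,\bar B)\le2\log\FR+\eps(1-\ell_0).
\end{equation}
Until the end of Step 5 we use the coordinates $\bar A_i^{1/2}x_i$ and $\bar B_j^{1/2}y_j$, and keep the same names for the transformed functions, maps and sets. The maximizer then consists of identity matrices, and we write $S=\bigoplus c_iI-Q-\sum p_jC_j^*C_j\ge0$.

\step{3}{Lagrange multipliers}
The convex sets defining $\mathcal F_\theta$ have a common interior point at which $S(\cdot,\cdot)>0$: in the original coordinates, add a small positive multiple of $I$ to each entry of $(A^0,B^0)$. Hence the gradient of $F_\eps$ at the maximizer is a sum of outer normals to these sets \cite[Theorems 23.8 and 23.9]{Roc}. This gives $\Sigma\ge0$ on $H$, with diagonal blocks $\Sigma_{ii}$, such that
\begin{equation}\label{eq:KKT}
\Tr(S\Sigma)=0,\qquad \Sigma_{ii}+N_i'=(1+\eps)I+P_i',\qquad C_j\Sigma C_j^*+P_j=I+N_j .
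\end{equation}
Here $P_j$ is an outer normal at $I$ to the enlarged upper constraint, which contains $\K_j^+$, and $-N_j$ is an outer normal at $I$ to $\K_j^-$. The matrices $P_i',N_i'$ play the same roles for $\LL_i$. All four are positive semi-definite, by the monotonicity in Definition \ref{def:constraint}, and each vanishes if its constraint is trivial.

Since $\Tr(P_j(B-I))\le0$ on $\K_j^+$, Lemma \ref{lem:basic}(c) gives
\begin{equation}\label{eq:up}
\Lambda_{V_j}(G)\le\Lambda_{V_j}(G+P_j)\qquad\text{for all }G>0 .
\end{equation}
If $B\in\K_j^-$, then $B^t=I\#_tB\in\K_j^-$, so $\Tr(N_j(B^t-I))\ge0$. Dividing by $t$ and letting $t\to0$ yields $\Tr(N_j\log B)\ge0$. This is where geodesic convexity enters. Suppose that $\K_j^-$ is non-trivial, so that $\nabla^2V_j\ge\delta I$ for some $\delta>0$. For a fixed $T>0$ and any $\eta>0$, we have $\Tr((N_j+\eta T)\log\nabla^2V_j)\ge\eta\Tr T\log\delta$. By Theorem \ref{thm:key},
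\begin{equation}\label{eq:down}
\Lambda_{V_j}(G+N_j+\eta T)\le\Lambda_{V_j}(G)+O(\eta)\qquad\text{uniformly in }G>0 .
\end{equation}
The statements \eqref{eq:up} and \eqref{eq:down} hold in the same way for $U_i,P_i',N_i'$.

\step{4}{Coupling}
We claim that
\begin{equation}\label{eq:couple}
\sum_ic_i\Lambda_{U_i}(\Sigma_{ii}+\eta I)\le\sum_jp_j\Lambda_{V_j}\big(C_j(\Sigma+\eta I)C_j^*\big)+O(\eta).
\end{equation}
Let $Z=(Z^{(i)})$ be a noise in $H$ of covariance $\Sigma+\eta I$. Let $u=(u^{(i)})$ be any control such that every $\Pay_{U_i}(Z^{(i)},u^{(i)})$ is finite. Its endpoint $X$ has a density, so \eqref{eq:hyp} holds at $X$ almost surely. Using $\sum c_i|x_i|^2-\sum p_j|C_jx|^2=\langle(S+Q)x,x\rangle$, we obtain
\[
\sum_ic_i\Pay_{U_i}(Z^{(i)},u^{(i)})\le\sum_jp_j\Pay_{V_j}(C_jZ,C_ju)+\frac12\E\Big[\langle SX,X\rangle-\int_0^1\langle(S+Q)u_t,u_t\rangle\,dt\Big].
\]
Choose $\kappa>0$ with $\kappa S\le Q$. Then
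\[
\langle SX,X\rangle\le(1+\kappa^{-1})\langle SZ_1,Z_1\rangle+(1+\kappa)\int_0^1\langle Su_t,u_t\rangle\,dt,
\]
and $\E\langle SZ_1,Z_1\rangle=\eta\Tr S$ by \eqref{eq:KKT}. So the last term of the previous inequality is at most $\frac12(1+\kappa^{-1})\eta\Tr S$. Taking the supremum over each $u^{(i)}$ proves \eqref{eq:couple}.

\step{5}{Conclusion}
By \eqref{eq:up} and \eqref{eq:KKT},
\[
\Lambda_{V_j}\big(C_j(\Sigma+\eta I)C_j^*\big)\le\Lambda_{V_j}(I+N_j+\eta C_jC_j^*)\le\log\int f_j+o(1)\qquad\text{as }\eta\to0 .
\]
If $\K_j^-$ is non-trivial, the second inequality is \eqref{eq:down}. Otherwise $N_j=0$, and it follows from Lemma \ref{lem:basic}(a), Step 1 and dominated convergence.

On the other side, if $\LL_i^-$ is non-trivial, then \eqref{eq:down}, \eqref{eq:KKT} and \eqref{eq:up} give
\[
\Lambda_{U_i}(\Sigma_{ii}+\eta I)+O(\eta)\ge\Lambda_{U_i}\big((1+\eps+2\eta)I+P_i'\big)\ge\Lambda_{U_i}\big((1+\eps+2\eta)I\big).
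\]
Otherwise $N_i'=0$, and $\Lambda_{U_i}(\Sigma_{ii}+\eta I)\ge\Lambda_{U_i}((1+\eps+\eta)I)$ directly. Letting $\eta\to0$ in \eqref{eq:couple} and using Lemma \ref{lem:basic}(b), we get $\sum c_i\Lambda_{U_i}((1+\eps)I)\le\sum p_j\log\int f_j$. In the original coordinates this reads
\[
\sum_ic_i\Lambda_{U_i}\big((1+\eps)I\big)\le\sum_jp_j\log\int f_j+\tfrac12F_\eps(\bar A,\bar B).
\]
The theorem follows from \eqref{eq:almost} and Lemma \ref{lem:basic}(b) as $\eps\to0$. \qed

\section{Structure of the Constant and Sharpness of the Constraints}\label{sec:structure}

From now on we consider the forward inequality \eqref{eq:forward}, for data with $M(B)>0$.

\subsection{Gaussian maximizers and geometric data}

We recall that $\log J(B)$ is concave along geodesics; see \cite{SVY}. Indeed, $B_j\#_tB_j'$ has the form $\sum_ke^{t\lambda_k}v_k\otimes v_k$, and its log-determinant is affine in $t$. By the Cauchy--Binet formula, $\det M$ is a positive combination of exponentials of $t$, and is therefore log-convex. The next definition extends that of generalized geometric data in \cite{Am}.

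\begin{definition}
The datum is \emph{geometric} if $Q+\sum p_jC_j^*C_j=I$ and, for each $j$, we have $I\in\K_j$ and
\begin{equation}\label{eq:geom}
\Tr\big((I-C_jC_j^*)(B-I)\big)\le0\qquad\text{for all }B\in\K_j .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:geom}
A geometric datum has $\BL=1$. For a general datum, a tuple $B_j\in\K_j$ attains $\BL$ if and only if the datum becomes geometric in the coordinates $M(B)^{1/2}x$ and $B_j^{1/2}y_j$.
\end{proposition}

\begin{proof}
The change of coordinates multiplies $J$ by a constant and gives $B_j=I$, $M=I$. The gradient of $2\log J$ at this point is $(p_j(I-C_jC_j^*))_j$. As $\K_j$ is convex, \eqref{eq:geom} is necessary for a maximum. Conversely, assume \eqref{eq:geom} and let $B_j'\in\K_j$. The geodesic $((B_j')^t)_j$ stays in $\prod\K_j$. Along it $\log J$ is concave, with non-positive derivative at $t=0$. Hence $J(B')\le1$.
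\end{proof}

\subsection{Power means of the eigenvalues}

Call $\mathcal A\subset\Sym_+(\R^n)$ \emph{saturating} if $J(f)\le\sup_{B_j\in\mathcal A}J(B)$ for every datum with $H_j=\R^n$ and all smooth positive inputs $f_j=e^{-V_j}$ with $\nabla^2V_j\in\mathcal A$ everywhere.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and $r\in\R$.
\begin{itemize}
\item[(i)] The set $\{B>0:\m_r(B)\le1\}$ is saturating if and only if $r\ge1$.
\item[(ii)] The set $\{B>0:\m_r(B)\ge1\}$ is saturating if and only if $r\le0$.
\end{itemize}
\end{theorem}

The set $\{\det B\le1\}$ is geodesically convex, and $\{B>0:\Tr B\ge n\}$ is convex. So neither convexity assumption in Definition \ref{def:constraint} can be replaced by the other. The counterexamples rest on the following second variation, in which $\xi$ is a standard Gaussian vector.

\begin{lemma}\label{lem:pert}
Let $H=H_j=\R^n$ and $Q+\sum p_jC_j^*C_j=I$. Let $u,v$ be homogeneous polynomials of degrees $k\ge3$ and $2k-2$ (possibly $v=0$), such that $\E u(\xi)=\E u(C_j\xi)=0$ and
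\[
\Gamma:=\frac12\E\Big(\sum_jp_ju(C_j\xi)\Big)^2-\frac12\sum_jp_j\E u(\xi)^2+\sum_jp_j\E\big[v(\xi)-v(C_j\xi)\big]>0 .
\]
Fix a sign $\sigma$ and $\delta\in(0,\frac12)$. There is a smooth $w$ with $|w(y)|\le\delta|y|^2/2$ and $\|\nabla^2w\|\le\delta$ such that:
\begin{itemize}
\item[(a)] for every $y$ there is $y'$ with $|y'|\le\delta$ and $\sigma\nabla^2w(y)\ge\sigma\nabla^2(u+v)(y')$;
\item[(b)] $f=g_Ie^{-w}$ satisfies $J(f,\dots,f)>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $\{|y|\le2\}$ and supported in $\{|y|\le3\}$. Let $\zeta$ be smooth and convex with bounded Hessian, zero on $\{|y|\le1\}$, and with $\nabla^2\zeta\ge I$ on $\{|y|\ge2\}$. For $\rho\le1$ the Hessian of $\chi(\cdot/\rho)(u+v)$ has norm at most $L\rho^{k-2}$, with $L$ independent of $\rho$. Set
\[
w_1=\chi(\cdot/\rho)(u+v)+\sigma L\rho^k\zeta(\cdot/\rho).
\]
For small $\rho$, this function satisfies the two bounds. It also satisfies (a), with $y'=y$ if $|y|\le2\rho$ and $y'=0$ otherwise. These properties pass to $w=R^2w_1(\cdot/R)$.

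Let $R\to\infty$ and put $\eps=R^{2-k}$. Then $w=\eps u+\eps^2v$ on $\{|y|\le\rho R\}$. Both $Y=w(\xi)$ and $Y=\sum p_jw(C_j\xi)$ satisfy $|Y|\le\min(C\eps|\xi|^k,|\xi|^2/4)$, so
\[
\E e^{-Y}=1-\E Y+\tfrac12\E Y^2+O(\eps^3).
\]
The events $\{|\xi|\ge cR\}$ contribute $o(\eps^2)$ to these moments. Therefore
\[
\log J(f,\dots,f)=\log\E e^{-\sum p_jw(C_j\xi)}-\sum_jp_j\log\E e^{-w(\xi)}=\Gamma\eps^2+o(\eps^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The ``if'' parts follow from Corollary \ref{cor:FR} and Example \ref{ex}.

\step{1}{Upper bounds with $r<1$}
Take $m=1$, $p_1=\frac12$, $C_1=\sqrt\lambda\,I$ and $Q=(1-\lambda/2)I$, with $\lambda<1$ close to $1$. If $B$ has eigenvalues $e^{t_i}$, then $2\log J(B)=\sum\varphi(t_i)$, where
\[
\varphi(t)=\log\cosh\frac b2-\log\cosh\frac{t-b}2,\qquad b=\log\frac{2-\lambda}\lambda>0 .
\]
Suppose that $\m_r(B)\le1$ and $J(B)>1$. The second condition forces $t_i=O(b)$, and then $\varphi(t_i)\le\varphi'(0)t_i-t_i^2/10$ with $0<\varphi'(0)\le b$. The first condition reads $\sum(e^{rt_i}-1)/r\le0$ (or $\sum t_i\le0$ if $r=0$), so $\sum t_i\le|r|\sum t_i^2$. For small $b$ these give $\sum\varphi(t_i)\le0$, a contradiction. Thus the Gaussian supremum is $1$.

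Let $u=\operatorname{Re}(y_1+iy_2)^k$ and $v=\frac{1-r}{16}|\nabla u|^2$, and put $A=\nabla^2(u+v)$. In Hilbert--Schmidt norm, $\Tr A=\frac{1-r}8|\nabla^2u|^2$ and $|A|=(1+o(1))|\nabla^2u|$ as $y\to0$. Hence
\[
\m_r(I+A)=1+\frac1n\Big(\Tr A-\frac{1-r}2|A|^2\Big)+O(|A|^3)\le1
\]
near the origin. Since $u$ is a Hermite polynomial of degree $k$, we have $\E|\nabla u(\xi)|^2=k\,\E u(\xi)^2$. So
\[
\Gamma=\Big(\frac{\lambda^k}8-\frac14+\frac{1-r}{32}\,k\,(1-\lambda^{k-1})\Big)\E u(\xi)^2,
\]
which is positive for large $k$. As $\m_r$ is monotone, Lemma \ref{lem:pert} with $\sigma=-1$ and small $\delta$ gives an input with $\m_r(\nabla^2V)\le1$ and $J(f)>1$.

\step{2}{An inequality between means}
There is $\beta\in(\frac1n,\frac12]$ such that
\begin{equation}\label{eq:means}
\m_0\le(1-\beta)\m_1+\beta\,\m_{-1}.
\end{equation}
Indeed, Maclaurin's inequality gives $\m_0^n\le\m_1^{n-1}\m_{-1}$. By the weighted arithmetic-geometric mean inequality, $(\m_1-\m_0)/(\m_1-\m_{-1})>1/n$ unless the eigenvalues are all equal. This ratio extends continuously to the closed simplex of eigenvalues $\{\m_1=1\}$, with value $1$ on the boundary and $\frac12>\frac1n$ at the centre. Take $\beta$ to be its minimum.

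\step{3}{Lower bounds on one diagonal entry}
Take $m=n$, $p_j=p=\beta/(1+n\beta)$ and $C_j=(I+e_j\otimes e_j)^{1/2}$. Let $Q=aI$ with $a=(1-\beta)/(1+n\beta)$, so that $Q+p\sum C_j^2=I$. We claim that
\begin{equation}\label{eq:diag}
J(B)\le1\qquad\text{whenever }(B_j)_{jj}\ge1\text{ for all }j .
\end{equation}
Put $M=M(B)$, $T=M^{-1}$, $s_j=1/M_{jj}$ and $T_j=C_jTC_j-s_je_j\otimes e_j$. Since $s_j\langle(C_jTC_j)^{-1}e_j,e_j\rangle=\frac12$, we have $T_j>0$ and $\det T_j=\det T$. Consequently
\[
\log\det B_j+\log\det T\le\Tr(B_jT_j)-n\le\Tr(C_jB_jC_jT)-s_j-n .
\]
Multiply by $p$ and sum over $j$. Using $p\sum C_jB_jC_j=M-aI$, then $\sum s_j\ge n^2/\Tr M=n\,\m_{-1}(T)$ and \eqref{eq:means}, we find
\[
\frac{2\log J(B)}{1-np}\le\log\det T+n-(1-\beta)\Tr T-\beta\sum_js_j\le n\big(\log\m_0(T)+1-\m_0(T)\big)\le0 .
\]
This proves \eqref{eq:diag}. Now take $u=y_1\cdots y_n$ and $v=0$. Then $\Gamma=\frac{np}2(2np-1)$, which is positive because $\beta>1/n$. Since $\partial_j^2u=0$, Lemma \ref{lem:pert} with $\sigma=1$ gives $f=e^{-V}$ with $\nabla^2V>0$, $\partial_j^2V\ge1$ for all $j$, and $J(f,\dots,f)>1$.

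\step{4}{Lower bounds with $r>0$}
For $\tau>0$, let $D_j$ be $n^{1/(2r)}$ times the diagonal matrix with entry $1$ in position $j$ and $\tau$ elsewhere. The Hessian of $V\circ D_j$ has an eigenvalue at least $n^{1/r}$, so it lies in $\{\m_r\ge1\}$. Suppose that this set is saturating. Apply this to the inputs $f\circ D_j$ and the maps $D_j^{-1}C_j$. After changing variables back, we obtain for the datum of Step 3
\[
1<J(f,\dots,f)\le\sup\{J(B):\ \m_r(D_jB_jD_j)\ge1\text{ for all }j\}.
\]
The set $\{J(B)\ge1\}$ is compact in $\Sym_+(\R^n)^n$, because $a>0$, $p<1/n$ and
\[
2\log J(B)\le\sum_j\Big(p\log\det B_j-\frac1n\log\det(aI+pC_jB_jC_j)\Big).
\]
As $\tau\to0$, $\m_r(D_jB_jD_j)\to(B_j)_{jj}$ uniformly on this set. A limit point of maximizers then contradicts \eqref{eq:diag}.
\end{proof}

\section{Optimizers under Upper Constraints}\label{sec:opt}

In this section the lower constraints are trivial and the datum is geometric. By Proposition \ref{prop:geom}, the latter is only a choice of coordinates once the Gaussian supremum is attained. Put $P_j=I-C_jC_j^*$ and $\Pi_j=C_j^*C_j$. By convexity, \eqref{eq:geom} extends to all $B\in\K_j^+$. Hence $P_j\ge0$, and $P_j=0$ if $\K^+_j$ is trivial.

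Let $H_0$ be the largest subspace of $\ker Q\cap\bigcap_j\ker(\Pi_j-\Pi_j^2)$ that is invariant under all the $\Pi_j$. For $Q=0$ this is the space $H_{\rm dep}$ of \cite{Am}. By invariance, $H_j=C_jH_0\oplus C_j(H_0^\perp)$ orthogonally. On $H_0$ the $\Pi_j$ are projections with $\sum p_j\Pi_j=I$. So the maps $C_j:H_0\to C_jH_0$ form a classical geometric datum, whose optimizers are listed in \cite{V2}.

\begin{theorem}\label{thm:equality}
Inputs $f_j$ obeying $\K_j$ satisfy $J(f)=1$ if and only if there are $b\in\ker Q\cap H_0^\perp$ and an optimizer $(F_j)$ of the classical geometric inequality on $H_0$ such that
\[
f_j(y+z)=F_j(y)\,e^{-|z-C_jb|^2/2}\qquad\text{for a.e. }(y,z)\in C_jH_0\times C_j(H_0^\perp).
\]
\end{theorem}

In particular, relaxing a matrix bound to a trace bound creates no new type of optimizer. As in \cite{V2,Am}, the proof examines equality in the heat flow monotonicity of \cite{CLL,BCCT}.

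\begin{proof}
If $Qb=0$, then $\langle Qx,x\rangle+\sum p_j|C_j(x-b)|^2=|x-b|^2$. For inputs of the stated form, the integral therefore factors over $H_0\oplus H_0^\perp$ and $J(f)=1$. Conversely, let $J(f)=1$ and $\int f_j=1$.

\step{1}{The dissipation vanishes}
Put $\psi_j=\log f_j+\frac12|\cdot|^2$. For $0<t<1$, with $\xi$ standard Gaussian, define
\[
\phi_j(t,y)=\log\E e^{\psi_j(y+\sqrt{1-t}\,\xi)},\qquad \Phi(t,x)=\sum_jp_j\phi_j(t,C_jx).
\]
The $\phi_j$ are finite and smooth, and
\begin{equation}\label{eq:HJ}
\partial_t\phi_j+\tfrac12\Delta\phi_j+\tfrac12|\nabla\phi_j|^2=0 .
\end{equation}
By H\"older's inequality, \eqref{eq:submean} passes from $\psi_j$ to $\phi_j(t,\cdot)$, so $\Tr(P_j\nabla^2\phi_j)\ge0$. From \eqref{eq:HJ} we compute $(\partial_t+\frac12\Delta)e^\Phi=-\frac12\mathcal Re^\Phi$, where
\[
\mathcal R=\sum_jp_j\Tr(P_j\nabla^2\phi_j)+\sum_jp_j|\nabla\phi_j-C_j\nabla\Phi|^2+\langle Q\nabla\Phi,\nabla\Phi\rangle\ge0
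\]
and the derivatives of $\phi_j$ are taken at $(t,C_jx)$. Let $Z$ be a standard Brownian motion in $H$, and put $\mu(t)=\E e^{\Phi(t,Z_t)}$. It\^o's formula and Fatou's lemma give
\[
\mu(t)+\frac12\E\int_s^t(\mathcal Re^\Phi)(\tau,Z_\tau)\,d\tau\le\mu(s),\qquad 0<s<t<1 .
\]
The functions $g_Ie^{\phi_j(s,\sqrt s\,\cdot)}$ have integral $1$ and obey the upper constraints $\{\Tr(P_j(B-I))\le0\}$, for which the datum is still geometric. So $\mu(s)\le1$ by Corollary \ref{cor:FR} and Proposition \ref{prop:geom}. Also $e^{\phi_j(t,\cdot)}\to e^{\psi_j}$ in $L^1_{\rm loc}$ as $t\to1$, so $\liminf_{t\to1}\mu(t)\ge J(f)=1$ by Fatou's lemma. Hence $\mathcal R\equiv0$.

\step{2}{The Hessian is carried by $H_0$}
We now have $\Tr(P_j\nabla^2\phi_j)\equiv0$. Applying the operator $\Tr(P_j\nabla^2)$ to \eqref{eq:HJ} gives $\Tr(P_j(\nabla^2\phi_j)^2)=0$, that is, $P_j\nabla^2\phi_j=0$. Differentiating $\nabla\phi_j(t,C_jx)=C_j\nabla\Phi$ and $Q\nabla\Phi=0$ gives $\nabla^2\phi_j\,C_j=C_j\nabla^2\Phi$ and $Q\nabla^2\Phi=0$. Thus $\Pi_j\nabla^2\Phi=C_j^*\nabla^2\phi_j\,C_j$ is symmetric, so $\Pi_j$ commutes with $\nabla^2\Phi$. Moreover,
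\[
(\Pi_j-\Pi_j^2)\nabla^2\Phi=C_j^*P_j\nabla^2\phi_j\,C_j=0 .
\]
By the maximality of $H_0$, the range of $\nabla^2\Phi$ lies in $H_0$ at every point.

\step{3}{Deconvolution}
Fix $t=\frac12$. The component of $\nabla\Phi$ in $H_0^\perp$ is a constant $b$, and $Qb=0$. For $x'\in H_0^\perp$,
\[
\langle\nabla\phi_j,C_jx'\rangle=\langle\nabla\Phi,\Pi_jx'\rangle=\langle C_jb,C_jx'\rangle .
\]
So $\phi_j(t,\cdot+z)=\phi_j(t,\cdot)+\langle C_jb,z\rangle$ for every $z\in C_j(H_0^\perp)$. Gaussian convolution is injective, by uniqueness of Laplace transforms, so $\psi_j$ satisfies the same identity a.e. This is the stated product form. By the factorization noted at the start, $(F_j)$ is an optimizer on $H_0$.
\end{proof}

\section{Some Applications}\label{sec:app}

Consider a datum $(C_j,p_j,Q)$ with $H=\R^d$ and $H_j=\R$. Its $n$-dimensional version has maps $C_j\otimes I_n$ and kernel $Q\otimes I_n$. Fix $0\le\alpha_j\le\beta_j\le\infty$ with $\alpha_j<\infty$ and $\beta_j>0$. Let $\BL_1$ be the supremum of $J(b)$ for the original datum, over positive real numbers $b_j\in[\alpha_j,\beta_j]$.

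\begin{theorem}\label{thm:tensor}
Let $f_j=e^{-V_j}$ be inputs on $\R^n$. If $\beta_j<\infty$, assume $\Delta V_j\le n\beta_j$ in the sense of distributions. If $\alpha_j>0$, assume that $V_j$ is convex with $\det\nabla^2V_j\ge\alpha_j^n$ a.e.\ on $\{V_j<\infty\}$. Then $J(f)\le\BL_1^n$ for the $n$-dimensional datum, and this constant is optimal.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:FR}, it suffices to bound $J(B)$ when $\Tr B_j\le n\beta_j$ and $\det B_j\ge\alpha_j^n$. Write $B_j=b_je^{L_j}$ with $\Tr L_j=0$, so that $b_j=\m_0(B_j)\in[\alpha_j,\beta_j]$. The function $t\mapsto\log J((b_je^{tL_j})_j)$ is concave. Its derivative at $0$ is a linear combination of the $\Tr L_j$, and so vanishes. Hence $J(B)\le J((b_jI_n)_j)=J(b)^n$. Scalar matrices show optimality.
\end{proof}

Let $\gamma_\beta$ be the density of $\mathcal N(0,\beta I_n)$, let $\gamma=\gamma_1$, and let $T_s$ be the Ornstein--Uhlenbeck semigroup. Fix $1<p<q<\infty$ with $e^{2s}=\frac{q-1}{p-1}$, and put $\beta_s=1+(\beta-1)\frac qpe^{-2s}$. For $\beta<1$, Bez, Nakamura and Tsuji \cite[Theorem 1.3]{BNT} proved
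\begin{equation}\label{eq:hyper}
\big\|T_s[(f/\gamma)^{1/p}]\big\|_{L^q(\gamma)}\le\beta^{\frac n{2p'}}\beta_s^{-\frac n{2q'}}\Big(\int f\Big)^{1/p}
\end{equation}
for twice differentiable $f=e^{-V}\in L^2(\gamma_\beta^{-1})$ with $\nabla^2V\ge\beta^{-1}I$. A direct computation shows that $f=\gamma_\beta$ gives equality. They asked whether $\Delta V\ge n/\beta$ is enough.

\begin{theorem}\label{thm:hyper}
Let $0<\beta<1$.
\begin{itemize}
\item[(i)] Inequality \eqref{eq:hyper} holds for every log-concave input with $\det\nabla^2V\ge\beta^{-n}$ a.e.\ on $\{V<\infty\}$.
\item[(ii)] If $n\ge2$, it fails for some smooth, uniformly log-concave $f\in L^2(\gamma_\beta^{-1})$ with $\Delta V\ge n/\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Compute the norm by duality against $(h/\gamma)^{1/q'}$, where $h$ is an unconstrained input. Up to the $n$-th power of a constant, this gives a datum as in Theorem \ref{thm:tensor}, with coordinate maps, exponents $1/p$ and $1/q'$, and kernel
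\[
Q=\begin{pmatrix}1&e^{-s}\\e^{-s}&1\end{pmatrix}^{-1}-\begin{pmatrix}p&0\\0&q'\end{pmatrix}^{-1}.
\]
This is positive semi-definite because $(p-1)(q'-1)=e^{-2s}$. It therefore suffices to test $f=\gamma_b$ with $b\le\beta$ in dimension one. The resulting value is $b^{1/(2p')}b_s^{-1/(2q')}$. It increases on $(0,1)$, since its logarithmic derivative is $\frac1{2p'}(\frac1b-\frac1{b_s})$ and $b<b_s$ there.

(ii) Let $F=(\gamma_\beta/\gamma)^{1/p}$. Completing squares shows that the probability density proportional to $F\,T_s[(T_sF)^{q-1}]\,\gamma$ is $\gamma_{\lambda\beta}$, where
\[
\lambda=\frac{1+(\beta-1)e^{-2s}}{\beta_s}=p-(p-1)\frac\beta{\beta_s}\in(1,p).
\]
Take $f=\gamma_\beta\,e^{-w(\cdot/\sqrt\beta)}$ and test the norm in \eqref{eq:hyper} against $(T_sF)^{q-1}$. The ratio of the left side to the right side is then at least
\[
\E e^{-w(\sqrt\lambda\,\xi)/p}\big/\big(\E e^{-w(\xi)}\big)^{1/p}.
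\]
This is $J(g_Ie^{-w})$ for the datum $m=1$, $p_1=1/p$, $C_1=\sqrt\lambda\,I$, $Q=(1-\lambda/p)I$. For $u=\operatorname{Re}(y_1+iy_2)^k$ and $v=0$ we have $\Gamma=\frac1{2p}(\lambda^k/p-1)\E u(\xi)^2$, which is positive for large $k$. Lemma \ref{lem:pert} with $\sigma=1$ and $\delta=\frac14$ provides $w$ with $\Delta w\ge0$ for which the ratio exceeds $1$. The bounds on $w$ and $\nabla^2w$ give the remaining properties of $f$.
\end{proof}

\appendix

\section{A Monotonicity Theorem in the Covariance}

\begin{theorem}\label{thm:key}
Let $e^{-V}$ be an input on $\R^n$ such that $V-\frac\delta2|\cdot|^2$ is convex for some $\delta\in(0,1]$. Let $N>0$ and $a\in\R$, and suppose that $\Tr(N\log\nabla^2V)\ge a$ a.e.\ on $\{V<\infty\}$. Then
\[
\Lambda_V(G+N)\le\Lambda_V(G)-\frac a2\qquad\text{for every }G>0 .
\]
\end{theorem}

\begin{remark}
When $G$ and $N$ are multiples of $I$ and $V$ is smooth, the theorem follows by differentiating the formula of Lemma \ref{lem:basic}(b) in $s$ and applying the inverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW}. In general we add the noise in small portions, and reveal the whole past and future of the old noise to the controller of each new portion. Bounding a control problem by revealing information is a standard device; see \cite{Rogers}.
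\end{remark}

\begin{proof}
In Steps 1--3 we assume that $V$ is smooth, with bounded second and third derivatives. The functional
\[
u\mapsto\frac12\Big|z+\int_0^1u\Big|^2-V\Big(z+\int_0^1u\Big)-\frac{1-\delta}2\int_0^1|u|^2
\]
is concave on $L^2([0,1];\R^n)$ for every $z$, since $|\int u|^2\le\int|u|^2$. So $\Pay_V(Z,\cdot)$ is continuous and $\delta$-strongly concave on the Hilbert space of controls, and it has a unique maximizer. Its derivative is
\begin{equation}\label{eq:deriv}
D\Pay_V(Z,u)\,w=\E\Big\langle X-\nabla V(X),\int_0^1w\Big\rangle-\E\int_0^1\langle u,w\rangle .
\end{equation}

\step{1}{Quadratic potentials}
Let $q(y)=\frac12\langle By,y\rangle$ with $B>0$, and let $Z$ have covariance $N$. Put $R_t=(I-B)(tI+(1-t)B)^{-1}$. Then $R_1=I-B$, $R_t'=-R_t^2$ and $\int_0^1R_t\,dt=-\log B$. With $X_t=Z_t+\int_0^tu$, It\^o's formula for $\frac12\langle R_tX_t,X_t\rangle$ gives
\[
\Pay_q(Z,u)=-\frac12\Tr(N\log B)-\frac12\E\int_0^1|u_t-R_tX_t|^2dt .
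\]
Thus $\Lambda_q(N)=-\frac12\Tr(N\log B)$. The optimal control $u^B$ is the feedback $u_t=R_tX_t$. Its endpoint $Y^B$ is Gaussian, with moments bounded uniformly for $B$ in compact subsets of $\Sym_+(\R^n)$.

\step{2}{Small noise}
Put $V_x(y)=V(x+y)-V(x)-\langle\nabla V(x),y\rangle$. We claim that
\begin{equation}\label{eq:small}
\Lambda_{V_x}(N/k)\le-\frac a{2k}+Ck^{-3/2},
\end{equation}
with $C$ independent of $x$ and of the integer $k\ge1$. Let $\phi=kV_x(\cdot/\sqrt k)$, let $B=\nabla^2V(x)$, and let $q$ be as in Step 1. Then $\nabla^2\phi\ge\delta I$, and
\[
|\phi-q|(y)\le Ck^{-1/2}|y|^3,\qquad|\nabla\phi-\nabla q|(y)\le Ck^{-1/2}|y|^2 .
\]
Since $D\Pay_q(Z,u^B)=0$, formula \eqref{eq:deriv} gives $\|D\Pay_\phi(Z,u^B)\|^2\le\E|\nabla\phi-\nabla q|^2(Y^B)\le C/k$. By strong concavity,
\[
\Lambda_\phi(N)\le\Pay_\phi(Z,u^B)+\frac1{2\delta}\|D\Pay_\phi(Z,u^B)\|^2\le-\frac12\Tr(N\log B)+Ck^{-1/2}.
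\]
By \eqref{eq:scale}, $\Lambda_{V_x}(N/k)=\Lambda_\phi(N)/k$, and \eqref{eq:small} follows.

\step{3}{Adding one portion of noise}
Build a noise $Z$ of covariance $G$ from $W^1,\dots,W^n$, and a noise $Z'$ of covariance $N/k$ from $W^{n+1},\dots,W^{2n}$. Let $u$ maximize $\Pay_V(Z,\cdot)$, with endpoint $X$. By pathwise concavity and Jensen's inequality, averaging $u$ over $W^{n+1},W^{n+2},\dots$ does not decrease its payoff. By uniqueness, $u$ and $X$ depend only on $W^1,\dots,W^n$.

Write an arbitrary control as $u+w$, and put $Y=Z_1'+\int_0^1w$. Expanding the payoff, we get
\begin{align*}
\Pay_V(Z+Z',u+w)={}&\Lambda_V(G)+D\Pay_V(Z,u)\,w+\E\langle X-\nabla V(X),Z_1'\rangle\\
&+\E\Big[\frac12|Y|^2-V_X(Y)-\frac12\int_0^1|w|^2\Big].
\end{align*}
The second term vanishes by optimality, and the third by independence. In the last term, freeze the entire paths of $W^1,\dots,W^n$. Then $X$ is a fixed point of $\R^n$, and for almost every frozen path $w$ is a control for the sequence $W^{n+1},W^{n+2},\dots$. By Fubini's theorem, the last term is at most $\sup_x\Lambda_{V_x}(N/k)$. With \eqref{eq:small}, this gives
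\[
\Lambda_V(G+N/k)\le\Lambda_V(G)-\frac a{2k}+Ck^{-3/2},
\]
where $C$ does not depend on $G$. Apply this $k$ times and let $k\to\infty$. This proves the theorem for smooth $V$ with bounded second and third derivatives.

\step{4}{Regularization}
For general $V$, we may assume lower semi-continuity after a change on a null set. For small $\eps>0$ consider the Moreau envelope
\[
V^\eps(x)=\min_y\Big\{V(y)+\frac{|x-y|^2}{2\eps}\Big\},
\]
and let $y(x)$ be the minimizer. We use the following standard facts \cite{RW}. The functions $V^\eps$ increase to $V$ as $\eps\downarrow0$. The map $y$ is Lipschitz, and $\nabla V^\eps(x)=(x-y(x))/\eps\in\partial V(y(x))$. Almost everywhere, $B_\eps=\nabla^2V^\eps=(I-Dy)/\eps$ satisfies $\frac\delta2I\le B_\eps\le\frac1\eps I$. Finally, $\partial V$ is differentiable at almost every point of $\{V<\infty\}$, with derivative $\nabla^2V$. We claim that, for small $\eps$,
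\begin{equation}\label{eq:Moreau}
\Tr(N\log B_\eps)\ge a_\eps:=a+\Tr N\,\log(1-\sqrt\eps)\qquad\text{a.e.}
\end{equation}
At points where $\|B_\eps\|\ge\eps^{-1/2}$, the left side is at least
\[
\Tr N\,\log\frac\delta2+\lambda_{\min}(N)\log\frac2{\delta\sqrt\eps},
\]
which exceeds $a$ for small $\eps$. At the other points $Dy\ge(1-\sqrt\eps)I$ is invertible. By the area formula, almost none of these points is mapped by $y$ into a given null set. So for almost every such $x$, the map $\partial V$ is differentiable at $y(x)$, with a derivative $B$ satisfying $\Tr(N\log B)\ge a$. The chain rule gives $B_\eps=B(I-\eps B_\eps)$. Hence $B$ and $B_\eps$ commute, and $B_\eps\ge(1-\sqrt\eps)B$. This proves \eqref{eq:Moreau}.

The logarithm is operator concave, so \eqref{eq:Moreau} holds everywhere for mollifications of $V^\eps$. These are $\frac\delta2$-uniformly convex and have bounded second and third derivatives. For even mollifiers they converge uniformly to $V^\eps$. Step 3 and the inequality $V^\eps\le V$ therefore give
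\begin{equation}\label{eq:eps}
\Lambda_V(G+N)\le\Lambda_{V^\eps}(G+N)\le\Lambda_{V^\eps}(G)-\frac{a_\eps}2 .
\end{equation}

\step{5}{Passing to the limit}
Let $\lambda$ be the decreasing limit of $\Lambda_{V^\eps}(G)$ as $\eps\downarrow0$. By \eqref{eq:eps} it remains to show $\lambda\le\Lambda_V(G)$, and we may assume $\lambda>-\infty$. The sets $\{u:\Pay_{V^\eps}(Z,u)\ge\lambda\}$ are non-empty, closed, convex, bounded and nested. By weak compactness they have a common point $u$. Monotone convergence gives $\Pay_V(Z,u)\ge\lambda$.
\end{proof}

\end{document}
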